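\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mf}{\mathfrak}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohomological equation via positive commutators]
{The cohomological equation of discrete parabolic actions in higher rank, via positive commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

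\begin{abstract}
Let $\GG$ be $SL(n,\RR)$ with $n\geq3$, $SO_o(m,m)$ with $m\geq4$, $E_{6(6)}$, $E_{7(7)}$ or $E_{8(8)}$. Tanis and Wang proved that, in a unitary representation of $\GG$ without fixed vectors, invariant distributions are the only obstructions to solving the cohomological equation of a root unipotent map, and that a solution $f$ with smooth coboundary $g$ is smooth and satisfies $\norm{f}_s\leq C_s\norm{g}_{2s+8}$. We give a short proof, with $2s+6$ in place of $2s+8$. It rests on two commutator inequalities for Heisenberg subgroups, elliptic regularity and property (T). It uses neither irreducible representations nor any result on horocycle flows or maps. The same argument gives the tame estimates in all but one direction. We also shorten the proof that the remaining direction is not tame.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parabolic actions and earlier work}
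A unipotent element of a semisimple Lie group acts on a homogeneous space with polynomial separation of orbits. The geometric methods of hyperbolic dynamics therefore do not apply to its cohomological equation, which has been studied by harmonic analysis instead. Flaminio and Forni \cite{FF} solved the equation of the horocycle flow in each irreducible representation of $PSL(2,\RR)$. The horocycle map was treated by Tanis \cite{T}, by Flaminio, Forni and Tanis \cite{FFT}, and with sharp estimates by Tanis and Wang \cite{TW2}. For root unipotent flows in higher rank, Wang \cite{W} replaced the unitary dual of the whole group by the duals of subgroups such as $SL(2,\RR)\ltimes\RR^2$.

The closest work to ours is the paper \cite{TW} of Tanis and Wang on root unipotent maps. Its main theorem, \cite[Theorem 2.1]{TW}, identifies the obstructions and proves that solutions are smooth, with Sobolev estimates. The proof combines the results of \cite{T,TW2} for the horocycle map, those of \cite{W} for the flow, and computations in Mackey's models for $SL(2,\RR)\ltimes\RR^2$. The tame directions require the models for $SL(2,\RR)\ltimes\RR^4$ as well. We know of no earlier proof that avoids this machinery.

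The purpose of this paper is to give one. The main theorem is Theorem~\ref{th:main} below. Its proof occupies Sections~\ref{sec:rep}, \ref{sec:est} and \ref{sec:main}, and takes place in the given representation, without decomposing it. We also reprove the two theorems of \cite{TW} that complement it, on the failure of tameness and on the tame directions.

\subsection{The method}
Write the equation as $\pi(\exp\mf v)f-f=g$, and place $\mf v$ at the entry $(1,3)$ of a copy of $\mf{sl}(3,\RR)$. Let $U$ be the generator of the opposite root. The other four roots give two commuting pairs $(W_k,Z_k)$, $k=1,2$. The map $\exp\mf v$ shears the joint spectrum of each pair, and a discrete Hardy inequality gives
\[
\norm{Z_kW_k^jf}\leq C_j\norm{g}_{j+1}.
\]
The difficulty is to remove the factor $Z_k$. Up to a scalar, $W_k$ is the commutator of $U$ and $Z_k$, so formally
\[
\norm{W_k^{2m}f}^2\leq2\,\norm{UW_k^{2m-2}f}\,\norm{Z_kW_k^{2m+1}f}.
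\]
In turn, $U$ is the commutator of $W_1$ and $W_2$, so by the uncertainty principle it counts as two derivatives in these directions. The first factor on the right can thus be absorbed on the left. This bounds $W_k^{2m}f$ and $U^mf$ by $\norm{g}_{2m+2}$. Replacing $U$ by $\epsilon^{-1}\arctan(\epsilon U)$ makes the argument valid for a solution that is only known to lie in the Hilbert space. Finally, the conjugates of $U$ under the centralizer of $\mf v$ span the Lie algebra, so no other direction needs a separate argument.

Several ingredients come from earlier work. That $Z_kf$ is easier to estimate than $f$ is an observation of \cite{W} and \cite[Section 5]{TW}, made there in Fourier models. Those papers also exploit the centralizer of $\mf v$, an idea that \cite{TW} attributes to Flaminio. Subelliptic estimates were applied to cohomological equations by Katok and Spatzier \cite{KS}, and \cite[Remark 2.4]{TW} notes that, for cocompact lattices, they convert the tame estimates into a non-tame global one. Commutators with a bounded monotone function of an operator go back to Putnam \cite{P} and Kato \cite{Ka}. Tiedra de Aldecoa \cite{Ti} applied positive commutators to the spectra of time changes of horocycle flows. The contribution here is the absorption argument of Proposition~\ref{prop:key} and the reduction of the theorem to it.

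\section{Background and statement of results}

\subsection{Notation}
Throughout, $\GG$ is one of the connected split simple groups listed in the abstract. We denote by $\mf G$ its Lie algebra, by $\mathcal C$ a split Cartan subalgebra, by $\Phi$ the root system and by $\mf u_\phi$ the root spaces. Thus $\Phi$ is irreducible, simply laced and of rank at least two. We fix an inner product on $\mf G$, and $\mf G^1$ is its unit sphere.

Let $(\pi,\HH)$ be a unitary representation. Its Sobolev norms $\norm{\cdot}_s$ and its space $\HH^\infty$ of smooth vectors are recalled in Section~\ref{sec:sob}. Given $\phi\in\Phi$ and $\mf v\in\mf u_\phi\cap\mf G^1$, the cohomological equation is
\begin{equation}\label{eq:coh}
\LL_{\mf v}f:=\pi(\exp\mf v)f-f=g.
\end{equation}
An \emph{$\exp(\mf v)$-invariant distribution} is a continuous linear functional on $\HH^\infty$ that vanishes on $\LL_{\mf v}\HH^\infty$. Constants may depend on $\GG$, on the inner product and on their subscripts, but never on the representation.

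\subsection{Results for the cohomological equation}
The following is \cite[Theorem 2.1]{TW}, where the exponent is $2s+8$.

\begin{theorem}\label{th:main}
Let $(\pi,\HH)$ be a unitary representation of $\GG$ with no non-zero fixed vector. Let $\mf v\in\mf u_\phi\cap\mf G^1$ and $g\in\HH^\infty$.
\begin{enumerate}
\item If every $\exp(\mf v)$-invariant distribution vanishes on $g$, then \eqref{eq:coh} has a solution $f\in\HH$.
\item Every solution $f\in\HH$ of \eqref{eq:coh} belongs to $\HH^\infty$, and
\[
\norm{f}_s\leq C_s\norm{g}_{2s+6}\qquad\text{for all }s\geq0.
\]
\end{enumerate}
\end{theorem}

The factor $2$ cannot be lowered for $SL(n,\RR)$. Let $P\subset SL(n,\RR)$ be the stabilizer of the first coordinate line, and let $a$ be the upper left entry of an element of $P$. For $t\in\RR$, define characters of $P$ by $\lambda_t^+=\abs{a}^{it}$ and $\lambda_t^-=\sgn(a)\abs{a}^{it}$. The next statement is \cite[Theorem 2.2]{TW}.

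\begin{theorem}\label{th:lower}
Let $n\geq2$, and let $\mf v\in\mf u_\phi$ and $\mf a\in\mf u_{-\phi}$ be unit vectors of $\mf{sl}(n,\RR)$. Let $s\geq0$, $0\leq\sigma<s+1/2$ and $C>0$. For all sufficiently large $\abs t$, the representation $\Ind_P^{SL(n,\RR)}(\lambda_t^\pm)$ has smooth vectors $f,g$ that satisfy \eqref{eq:coh} and
\[
\norm{(1-\mf a^2)^{s/2}f}>C\norm{g}_{s+\sigma}.
\]
\end{theorem}

In the other root directions and in the Cartan directions the loss is bounded. This is \cite[Theorem 2.3]{TW}, where the exponent is $s+12$.

\begin{theorem}\label{th:tame}
In the setting of Theorem~\ref{th:main}, let $f\in\HH$ solve \eqref{eq:coh}. If $\mf a\in\mf G^1$ lies in $\mathcal C$, or in $\mf u_\mu$ for a root $\mu\neq-\phi$, then
\[
\norm{(1-\mf a^2)^{s/2}f}\leq C_s\norm{g}_{s+6}\qquad\text{for all }s\geq0.
\]
\end{theorem}

The cocycle theorems \cite[Theorems 2.5--2.7]{TW} are not reproved here, except for the tame estimate of a common solution (Remark~\ref{re:cocycle}).

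\section{Representation theory}\label{sec:rep}

\subsection{Sobolev spaces, elliptic regularity and property (T)}\label{sec:sob}
Let $\pi$ be a unitary representation of a connected Lie group, and let $\mf y_1,\dots,\mf y_d$ be a basis of its Lie algebra. Put $\norm{h}_s=\norm{(1-\sum\mf y_j^2)^{s/2}h}$. These norms increase with $s$, are log-convex in $s$, and make $\HH^\infty$ a Fr\'echet space. For an integer $m\geq0$, the norm $\norm h_m$ is equivalent to the sum of the norms $\norm{\mf y_{j_1}\cdots\mf y_{j_l}h}$ with $l\leq m$, uniformly in $\pi$ \cite{N}. In particular, a change of basis gives equivalent norms, and $\norm{\pi(x)h}_m\leq C_{m,x}\norm h_m$ for every group element $x$.

We quote two classical theorems. The first is interior regularity for the elliptic operator $\sum\mf y_j^m$, applied to the function $x\mapsto\pi(x)h$. See \cite[Theorem 1.1]{G} and \cite[Chapter I, Corollaries 6.5 and 6.6]{R}.

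\begin{theorem}\label{th:ell}
If $h\in\HH$ lies in the domain of every power of each $\mf y_j$, then $h\in\HH^\infty$. For even $m$ one has
\[
\norm h_m\leq C\Big(\norm h+\sum_j\norm{\mf y_j^mh}\Big),
\]
where $C$ depends only on $m$ and the basis.
\end{theorem}

The second is Kazhdan's property (T), which holds for connected simple Lie groups of real rank at least two \cite[Sections 1.6 and 3.5]{BHV}.

\begin{theorem}\label{th:T}
There are a compact set $Q\subset\GG$ and $\eta>0$ such that $\max_{x\in Q}\norm{\pi(x)h-h}\geq\eta\norm h$ for every vector $h$ in every unitary representation of $\GG$ with no non-zero fixed vector.
\end{theorem}

Each $x\in Q$ is a product of a bounded number of exponentials of elements of norm at most one, and $\norm{\pi(\exp\mf y)h-h}\leq\norm{\mf yh}$. So for every basis of $\mf G$ there is a constant $C$ such that, in these representations,
\begin{equation}\label{eq:gap}
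\norm h\leq C\sum_j\norm{\mf y_jh},\qquad h\in\HH^\infty.
\end{equation}

\subsection{Heisenberg triples}
For an element $\mf a$ of the Lie algebra, the corresponding Roman capital $A$ denotes the self-adjoint operator with $\pi(\exp t\mf a)=e^{itA}$. If $[\mf b,\mf k]=0$, then $B$ and $K$ have a joint spectral measure, and we write $\nu_h$ for the scalar measure on $\RR^2$ that it assigns to $h\in\HH$. For a Borel function $F$ we set
\[
\norm{F(B,K)h}^2=\int\abs F^2\,d\nu_h\in[0,\infty].
\]
This is finite exactly when $h$ is in the domain of $F(B,K)$. Products of commuting operators are always understood in this sense.

Call $(\mf a,\mf b,\mf k)$ a \emph{Heisenberg triple} if $[\mf a,\mf b]=\pm\mf k$ and $\mf k$ commutes with $\mf a$ and $\mf b$. Then $\Ad(\exp(-t\mf a))$ fixes $\mf k$ and sends $\mf b$ to $\mf b\mp t\mf k$. By uniqueness of spectral measures, every bounded Borel function $F$ satisfies
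\begin{equation}\label{eq:weyl}
e^{-itA}F(B,K)e^{itA}=F(B\mp tK,K).
\end{equation}

For $\epsilon>0$ define
\[
\theta_\epsilon(x)=(1+\epsilon^2x^2)^{-1/2},\qquad
\Theta_\epsilon(x)=\epsilon^{-1}\arctan(\epsilon x).
\]
Then $\Theta_\epsilon$ is bounded, $\Theta_\epsilon'=\theta_\epsilon^2$, and $\theta_\epsilon$ increases to $1$ as $\epsilon\to0$. Since $\alpha\leq2\sin\alpha$ for $\alpha=\arctan\abs{\epsilon x}$, we also have
\begin{equation}\label{eq:theta}
\abs{\Theta_\epsilon(x)}\leq\abs x,\qquad
\abs{\Theta_\epsilon(x)}\leq2\abs x\,\theta_\epsilon(x).
\end{equation}

\begin{lemma}\label{le:comm}
Let $(\mf a,\mf b,\mf k)$ be a Heisenberg triple, let $h$ be in the domain of $A$, and let $p,q\geq0$. Then
\[
\big\|\theta_\epsilon(B)\abs K^{(p+q+1)/2}h\big\|^2
\leq2\,\big\|\Theta_\epsilon(B)\abs K^ph\big\|\,\big\|A\abs K^qh\big\|
\]
whenever both norms on the right are finite.
\end{lemma}

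\begin{proof}
Let $F(b,\kappa)=\Theta_\epsilon(b)\sgn(\kappa)\abs\kappa^{p+q}1_{\abs\kappa\leq R}$. By \eqref{eq:weyl},
\[
\langle F(B,K)e^{itA}h,e^{itA}h\rangle=\int F(b\mp t\kappa,\kappa)\,d\nu_h.
\]
Both sides can be differentiated at $t=0$: the left because $h$ is in the domain of $A$, and the right because $\kappa\,\partial_bF$ is bounded. Hence
\[
\int_{\abs\kappa\leq R}\theta_\epsilon(b)^2\abs\kappa^{p+q+1}\,d\nu_h\leq2\,\abs{\langle F(B,K)h,Ah\rangle}.
\]
Move the factor $\abs K^q$ onto $Ah$, apply Cauchy--Schwarz, and let $R\to\infty$.
\end{proof}

A form of Heisenberg's uncertainty principle follows.

\begin{corollary}\label{co:unc}
Let $(\mf a,\mf b,\mf k)$ be a Heisenberg triple and let $m\geq1$ be an integer. If $\norm{A^{2m}h}\leq M$ and $\norm{B^{2m}h}\leq M$, then $\norm{K^mh}\leq2^mM$.
\end{corollary}

\begin{proof}
The spectral projections of $K$ commute with $A$ and $B$. Replacing $h$ by $1_{\abs K\leq R}\,h$, we may therefore assume that $\norm{K^mh}<\infty$. H\"older's inequality for the joint spectral measure of $A$ and $K$ gives
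\[
\big\|A\abs K^{m-1/2}h\big\|\leq\norm{K^mh}^{1-1/(2m)}M^{1/(2m)},
\]
and the same holds for $B$. Apply Lemma~\ref{le:comm} with $p=q=m-1/2$, use $\abs{\Theta_\epsilon(x)}\leq\abs x$, and let $\epsilon\to0$. We get $\norm{K^mh}^2\leq2\norm{K^mh}^{2-1/m}M^{1/m}$, as required.
\end{proof}

\section{Sobolev estimates along a copy of $\mf{sl}(3,\RR)$}\label{sec:est}

Fix a root $\mu$ with $\phi+\mu\in\Phi$. Such a root exists, and the roots in the span of $\phi$ and $\mu$ form a system of type $A_2$, because $\Phi$ is irreducible, simply laced and of rank at least two. Identify the subalgebra generated by their root spaces with $\mf{sl}(3,\RR)$ in such a way that $\mf v=E_{13}$ and $\mf u_\mu=\RR E_{21}$, where the $E_{jl}$ are the elementary matrices. Put
\[
\mf u=E_{31},\qquad
\mf w_1=E_{21},\quad\mf z_1=-E_{23},\qquad
\mf w_2=E_{32},\quad\mf z_2=E_{12}.
\]
Then $\mf u$ spans $\mf u_{-\phi}$, and for $k=1,2$,
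\[
[\mf v,\mf w_k]=\mf z_k,\qquad[\mf u,\mf z_k]=\mf w_k,\qquad[\mf w_2,\mf w_1]=\mf u.
\]
In each relation the right side commutes with both entries of the bracket. So $(\mf v,\mf w_k,\mf z_k)$, $(\mf z_k,\mf u,\mf w_k)$ and $(\mf w_1,\mf w_2,\mf u)$ are Heisenberg triples.

In this section $f$ is any vector of $\HH$ for which $g=\LL_{\mf v}f$ is smooth. No regularity of $f$ is assumed.

\subsection{A discrete Hardy inequality}

\begin{lemma}\label{le:hardy}
For $k=1,2$ and every integer $j\geq0$,
\[
\norm{Z_kW_k^jf}\leq C_j\norm g_{j+1}.
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Let $\nu_f$ be the spectral measure of $f$ for $(W,Z)$. We have $e^{iV}f=f+g$. So for every bounded real Borel function $F$, formula \eqref{eq:weyl} with $t=1$ gives
\begin{equation}\label{eq:disc}
\int\big(F(w,z)-F(w-z,z)\big)\,d\nu_f=-\re\,\langle F(W,Z)g,\,2f+g\rangle.
\end{equation}
Take $F(w,z)=\tau(z)\tau(w)^{2j+1}$, where $\tau(x)=\max(-R,\min(x,R))$. The integrand is non-negative, because $\tau$ is odd and non-decreasing. As $R\to\infty$ it tends to
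\[
z\big(w^{2j+1}-(w-z)^{2j+1}\big)=z^2\sum_{l=0}^{2j}w^l(w-z)^{2j-l}\geq\tfrac12z^2w^{2j}.
\]
The inequality holds because each term with $l$ odd is bounded in absolute value by the mean of its two neighbours.

Since $\abs F\leq\abs z\abs w^{2j+1}$, the right side of \eqref{eq:disc} is at most $\norm{ZW^{2j+1}g}\,\norm{2f+g}$. By Fatou's lemma, $\norm{ZW^jf}$ is finite. We may therefore move the factor $ZW^j$ onto $2f+g$ when estimating \eqref{eq:disc}, and Fatou's lemma now gives
\[
\tfrac12\norm{ZW^jf}^2\leq\norm{W^{j+1}g}\big(2\norm{ZW^jf}+\norm{ZW^jg}\big).
\]
The lemma follows from this quadratic inequality.
\end{proof}

\subsection{The absorption argument}

\begin{proposition}\label{prop:key}
For every integer $m\geq1$,
\[
\norm{U^mf}+\norm{W_1^{2m}f}+\norm{W_2^{2m}f}\leq C_m\norm g_{2m+2}.
\]
\end{proposition}

\begin{proof}
Put $h=\theta_\epsilon(U)f$ and $M=\max_k\norm{W_k^{2m}h}$. By Lemma~\ref{le:hardy}, $f$ is in the domain of $Z_k$. Apply Lemma~\ref{le:comm} to $f$ and the triple $(\mf z_k,\mf u,\mf w_k)$, and bound the last factor by Lemma~\ref{le:hardy}. For non-negative integers $p,q$ with $p+q=4m-1$, we obtain
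\begin{equation}\label{eq:two}
\norm{W_k^{2m}h}^2\leq C_m\,\norm{\Theta_\epsilon(U)W_k^pf}\,\norm g_{q+1},
\end{equation}
provided the right side is finite. We use this twice.

First take $p=0$. As $\Theta_\epsilon$ is bounded, \eqref{eq:two} shows that $M<\infty$. Corollary~\ref{co:unc} for the triple $(\mf w_1,\mf w_2,\mf u)$ then gives
\begin{equation}\label{eq:U}
\norm{U^mh}\leq2^mM.
\end{equation}

Now take $p=2m-2$ and $q=2m+1$. By \eqref{eq:theta}, \eqref{eq:U} and the inequality $\abs u\,w^{2m-2}\leq\abs u^m+w^{2m}$,
\[
\norm{\Theta_\epsilon(U)W_k^{2m-2}f}\leq2\norm{UW_k^{2m-2}h}\leq2(2^m+1)M.
\]
So \eqref{eq:two} yields $M^2\leq C_mM\norm g_{2m+2}$. Since $M$ is finite, $M\leq C_m\norm g_{2m+2}$, with a constant independent of $\epsilon$. Let $\epsilon\to0$ in this bound and in \eqref{eq:U}, using monotone convergence.
\end{proof}

Suppose that $x\in\GG$ satisfies $\Ad(x)\mf v=\mf v$. Then $\LL_{\mf v}\pi(x)^{-1}f=\pi(x)^{-1}g$ is smooth, so the proposition applies to $\pi(x)^{-1}f$. This gives
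\begin{equation}\label{eq:conj}
\norm{(\Ad(x)\mf u)^mf}+\norm{(\Ad(x)\mf w_1)^{2m}f}\leq C_{m,x}\norm g_{2m+2},\qquad m\geq1.
\end{equation}

\section{Proof of Theorems \ref{th:main} and \ref{th:tame}}

Root spaces are lines, so there are only finitely many unit vectors $\mf v$. We may thus let constants depend on $\mf v$ and on the choices made for it.

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}
We begin with (2). The Weyl group is transitive on $\Phi$, so we can order the roots to make $\phi$ the highest. Let $\mf n$ be the sum of the positive root spaces and let $N=\exp\mf n$. Then $N$ centralizes $\mf v$.

The vector $\mf u$ is a lowest weight vector of the adjoint representation, which is irreducible. Hence the only $\operatorname{ad}(\mf n)$-invariant subspace of $\mf G$ that contains $\mf u$ is $\mf G$ itself. The span of $\Ad(N)\mf u$ is such a subspace. So $\mf G$ has a basis of the form $\mf y_j=\Ad(x_j)\mf u$ with $x_j\in N$.

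By \eqref{eq:conj}, $\norm{\mf y_j^mf}\leq C_m\norm g_{2m+2}$ for all $j$ and all $m\geq1$. Theorem~\ref{th:ell} shows that $f\in\HH^\infty$. The case $m=1$, together with \eqref{eq:gap}, gives
\begin{equation}\label{eq:base}
\norm f\leq C\norm g_4.
\end{equation}
By Theorem~\ref{th:ell} again, $\norm f_m\leq C_m\norm g_{2m+2}$ for every even $m\geq2$. Given $s\geq0$, take the even integer $m$ with $s<m\leq s+2$. Then $\norm f_s\leq C_s\norm g_{2s+6}$, which proves (2).

For (1), the Hahn--Banach theorem shows that $g$ lies in the closure of $\LL_{\mf v}\HH^\infty$ in $\HH^\infty$. Choose smooth vectors $f_l$ with $\LL_{\mf v}f_l\to g$ in $\HH^\infty$. By \eqref{eq:base}, applied to their differences, the $f_l$ form a Cauchy sequence in $\HH$. Its limit solves \eqref{eq:coh}, since $\LL_{\mf v}$ is bounded on $\HH$. \qed

\subsection{Proof of Theorem \ref{th:tame}}
We now know that $f$ is smooth. By \eqref{eq:base} and the same choice of $m$ as above, it suffices to show that
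\begin{equation}\label{eq:tame}
\norm{\mf a^mf}\leq C_m\norm g_{m+4}\qquad\text{for even }m\geq2.
\end{equation}

If $[\mf a,\mf v]=0$, then $\LL_{\mf v}\mf a^mf=\mf a^mg$, and \eqref{eq:tame} follows from \eqref{eq:base}. This covers $\ker\phi\subset\mathcal C$ and every root $\mu\neq-\phi$ with $\phi+\mu\notin\Phi$.

If $\mf a\in\mf u_\mu$ and $\phi+\mu\in\Phi$, use this root $\mu$ in Section~\ref{sec:est}. Then $\mf a$ is a multiple of $\mf w_1$, and Proposition~\ref{prop:key} gives \eqref{eq:tame}.

Finally, let $\mf h=[\mf z_2,\mf w_1]=E_{11}-E_{22}\in\mathcal C$, so that $\phi(\mf h)=1$. The three vectors
\[
\Ad(\exp t\mf z_2)\mf w_1=\mf w_1+t\mf h-t^2\mf z_2,\qquad t=-1,0,1,
\]
form a basis of the subalgebra spanned by $\mf w_1$, $\mf h$ and $\mf z_2$. Since $\mf z_2$ commutes with $\mf v$, \eqref{eq:conj} bounds the $m$-th derivative of $f$ along each of them by $C_m\norm g_{m+2}$. Theorem~\ref{th:ell} for the corresponding subgroup, together with \eqref{eq:base}, gives \eqref{eq:tame} for $\mf h$. Every $\mf a\in\mathcal C$ equals $\phi(\mf a)\mf h+\mf a_0$ with $\mf a_0\in\ker\phi$. The two summands commute, so the spectral theorem gives \eqref{eq:tame} for $\mf a$. \qed

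\begin{remark}\label{re:cocycle}
Let $\mf v_1,\mf v_2$ be unit vectors in two different root spaces. Suppose that $h\in\HH$ and that $g_k=\LL_{\mf v_k}h$ is smooth for $k=1,2$. Each root or Cartan direction satisfies \eqref{eq:tame} for at least one of the two equations. Theorem~\ref{th:ell} therefore gives $\norm h_s\leq C_s(\norm{g_1}_{s+6}+\norm{g_2}_{s+6})$. This implies the estimate for the common solution in \cite[Theorem 2.5]{TW}.
\end{remark}

\section{Proof of Theorem \ref{th:lower}}

The test vector below is a variant of the one in \cite[Section 10]{TW}; for $n=2$ see also \cite{TW2}. We shorten the estimates by a conjugation and a rescaling. Constants in this section are independent of $t$, and $\abs t\geq1$.

\subsection{The model}
Conjugation by a signed permutation matrix changes Sobolev norms by bounded factors. So we may assume that $\mf v=cE_{21}$ with $c\neq0$, and that $\mf a$ is a non-zero multiple of $E_{12}$. We use the standard realization of $\Ind_P^{SL(n,\RR)}(\lambda_t^\pm)$ on $L^2(\RR^{n-1})$, in which Schwartz functions are smooth vectors. Put
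\[
D=\tfrac n2+it+\sum_kx_k\partial_k.
\]
Each element of $\mf{sl}(n,\RR)$ acts by a linear combination, with coefficients independent of $t$, of the operators
\begin{equation}\label{eq:gens}
\partial_k,\qquad x_l\partial_k,\qquad D,\qquad x_lD\qquad(1\leq k,l\leq n-1).
\end{equation}
In particular, $E_{21}=-\partial_1$ and $E_{12}=x_1D$.

Take the Fourier transform in $x_1$, with dual variable $\omega$. We work on the half-line $\omega=(2\pi/c)e^r$, $r\in\RR$, and write $y=(x_2,\dots,x_{n-1})$. The measure is $\abs\omega\,dr\,dy$, and $\LL_{\mf v}$ is multiplication by $\exp(-2\pi ie^r)-1$. Moreover,
\[
\partial_1=i\omega,\qquad x_1=i\omega^{-1}\partial_r,\qquad D=it-\partial_r+D_0,
\]
where $D_0=\frac n2-1+\sum_{k\geq2}x_k\partial_k$.

Fix a function $q(r,y)\in C_c^\infty$ with $q(0,\cdot)\not\equiv0$, and set
\[
f=\frac{e^{itr}-1}{r}\,q,\qquad
q_1=\frac{\exp(-2\pi ie^r)-1}{r}\,q,\qquad
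g=e^{itr}q_1-q_1.
\]
All three functions are in $C_c^\infty$, so they are smooth vectors, and $\LL_{\mf v}f=g$. The function $q_1$ does not depend on $t$.

\subsection{The upper bound for $g$}
The operators \eqref{eq:gens} are differential operators in $(r,y)$ whose coefficients are smooth and affine in $t$. Conjugation by $e^{itr}$ replaces $\partial_r$ by $\partial_r+it$. This makes $x_1$ affine in $t$, but it removes $t$ from $D$. Hence the conjugates of the operators \eqref{eq:gens} are again affine in $t$. It follows that $\norm{q_1}_m+\norm{e^{itr}q_1}_m\leq C_m\abs t^m$ for every integer $m\geq0$. By log-convexity,
\begin{equation}\label{eq:up}
\norm g_s\leq C_s\abs t^s\qquad\text{for all }s\geq0.
\end{equation}

\subsection{The lower bound for $f$}
Write $f=tF(tr)q$, where
\[
F(\rho)=\frac{e^{i\rho}-1}{\rho}=i\int_0^1e^{i\rho\xi}\,d\xi.
\]
All derivatives of $F$ lie in $L^2(\RR)$, so $\norm{F^{(l)}(tr)p}=O(\abs t^{-1/2})$ for every $l$ and every fixed $p\in C_c^\infty$. Apply $E_{12}=i\omega^{-1}\partial_r(it-\partial_r+D_0)$ to $f$ a total of $j$ times, and collect the terms with the highest power of $t$. We find
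\[
E_{12}^jf=t^{2j+1}(i/\omega)^jF_j(tr)\,q+O(\abs t^{2j-1/2})
\]
in norm, where
\[
F_j(\rho)=\big(\partial_\rho(i-\partial_\rho)\big)^jF(\rho)=i\int_0^1(\xi^2-\xi)^je^{i\rho\xi}\,d\xi.
\]
This is a non-zero element of $L^2(\RR)$. The substitution $\rho=tr$ and dominated convergence show that, for every integer $j\geq0$, there is $c_j>0$ with
\[
\norm{\mf a^jf}\sim c_j\abs t^{2j+1/2}\qquad\text{as }\abs t\to\infty.
\]

The function $\psi(s)=\log\big\|\abs A^sf\big\|$ is convex on $[0,\infty)$, by H\"older's inequality. Fix an integer $j>s$. For large $\abs t$,
\[
\psi(s)\geq\psi(j)-(j-s)\big(\psi(j+1)-\psi(j)\big)=(2s+\tfrac12)\log\abs t+O(1).
\]
Thus $\norm{(1-\mf a^2)^{s/2}f}$ is at least a positive constant times $\abs t^{2s+1/2}$. By \eqref{eq:up}, $\norm g_{s+\sigma}=O(\abs t^{s+\sigma})$. Since $s+\sigma<2s+1/2$, the theorem follows. \qed

\end{document}
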